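\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\spm}{\operatorname{sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

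\title{Renormalized Oscillation Theory and the Homotopy Classification
of Singular Linear Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Renormalized oscillation theory computes the number $N$ of eigenvalues that a
singular linear Hamiltonian system of size $2n$ has in an interval free of
essential spectrum. We determine all remaining deformation invariants. The
compactly supported perturbations with a given count $N$ form a space with the
weak homotopy type of $\Omega\Lambda(n)\times\cQ_{n,N}$, where
$\Omega\Lambda(n)$ is the loop space of the Lagrangian Grassmannian and
$\cQ_{n,N}$ is an explicit projective variety. The answer does not depend on
the coefficients, the endpoints or the boundary conditions. We also classify
matrix Schr\"odinger operators of given Morse index, determine which vector
bundles occur as bundles of eigenfunctions, and prove a renormalized
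oscillation theorem for families together with its converse.
\end{abstract}

\section{Introduction}\label{introduction}

Our subject is the linear Hamiltonian system
\begin{equation}\label{system}
Jy'=(B_0(x)+V(x)+\lambda B_1(x))y;\quad y(x)\in\F^{2n},\quad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
posed on an interval $(a,b)$, $-\infty\le a<b\le+\infty$, with $\F=\R$ or
$\F=\C$. The coefficients $B_0,B_1$ are fixed and the perturbation $V$ varies.
For the unperturbed system $V=0$ we adopt the setting of Howard and Sukhtayev
\cite{HS}.

\medskip
{\bf (A)} $B_0,B_1\in L^1_{\loc}((a,b),\F^{2n\times2n})$ are self-adjoint, and
$B_1\ge0$.

\medskip
{\bf (B)} Every non-trivial solution $y$ satisfies $\int_c^d(B_1y,y)\,dx>0$
whenever $a<c<d<b$.

\medskip
{\bf (C)} Separated boundary conditions have been fixed, as in Lemma 1.1 of
\cite{HS}, which define a self-adjoint operator $\mathcal L$ in the space
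$L^2_{B_1}$ with inner product $\langle f,g\rangle=\int_a^b(B_1f,g)\,dx$. If
$\F=\R$, these conditions are invariant under complex conjugation.

\medskip
{\bf (D)} Values $\lambda_1<\lambda_2$ have been fixed with
$[\lambda_1,\lambda_2]\cap\sigma_{\ess}(\mathcal L)=\emptyset$ and
$\lambda_2\notin\sigma(\mathcal L)$.

\medskip
The matrix $B_1$ may be singular. Each endpoint may be regular, limit point,
limit circle or intermediate, and there may be essential spectrum on both
sides of $[\lambda_1,\lambda_2]$.

Let $\Lambda(n)$ be the Grassmannian of Lagrangian subspaces of $\F^{2n}$. We
need one fact from Section 2 of \cite{HS}. For
$\lambda\in[\lambda_1,\lambda_2]$, the values at $x$ of the solutions that are
square integrable near $a$ and satisfy the boundary condition there form a
subspace $\ell_a(x;\lambda)\in\Lambda(n)$, which is continuous in
$(x,\lambda)$. The endpoint $b$ gives $\ell_b(x;\lambda)$ in the same way. We
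fix a $2n\times n$ matrix solution $\X_b(x;\lambda)$, continuous in $\lambda$,
whose columns span $\ell_b(x;\lambda)$.

\begin{definition}
Let $\cV$ be the space of self-adjoint $V\in L^1((a,b),\F^{2n\times2n})$ with
compact support in $(a,b)$. For $V\in\cV$, let $\ell_a^V(x;\lambda)$ and
$\ell_b^V(x;\lambda)$ be obtained by continuing $\ell_a$ from $a$, and $\ell_b$
from $b$, along (\ref{system}). The solutions lying in both are the
eigenfunctions with eigenvalue $\lambda$. We write $\cV^\circ$ for the set of
$V$ for which $\lambda_2$ is not an eigenvalue. We write $\cV_N$ for the set of
$V$ for which neither $\lambda_1$ nor $\lambda_2$ is an eigenvalue and
$(\lambda_1,\lambda_2)$ contains exactly $N$ eigenvalues, counted with
multiplicity.
\end{definition}

We topologize $\cV$ as the direct limit of the spaces $L^1([c,d])$. A
\emph{family} $\{V_p\}_{p\in P}$, with $P$ a finite CW complex, is therefore an
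$L^1$-continuous map whose values are supported in one compact interval. For a
family in $\cV_N$, the eigenfunctions belonging to $(\lambda_1,\lambda_2)$ span
a vector bundle of rank $N$ over $P$. We call it the \emph{spectral bundle}.

The main result of \cite{HS} tells us which $\cV_N$ contains a given system: $N$
is the Maslov index of the pair
$(\ell_a^V(\cdot;\lambda_1),\ell_b^V(\cdot;\lambda_2))$. We ask the converse
question. When can two systems, or two families of systems, be deformed into
one another with no eigenvalue passing through $\lambda_1$ or $\lambda_2$? The
answer involves two invariants.

Throughout, a path whose endpoints lie in a specified contractible open set is
regarded as a loop, since the space of such paths is homotopy equivalent to the
based loop space.

\begin{definition}
Let $\Phi_0(x)$ be the fundamental matrix for $V=0$, $\lambda=\lambda_2$ that
equals $I_{2n}$ at some fixed point. The subspaces
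$\ell^-=\Phi_0(x)^{-1}\ell_a(x;\lambda_2)$ and
$\ell^+=\Phi_0(x)^{-1}\ell_b(x;\lambda_2)$ are independent of $x$. For
$V\in\cV^\circ$, the path
\[
\gamma_V(x)=\Phi_0(x)^{-1}\ell_b^V(x;\lambda_2)
\]
is constant near $a$ and near $b$, and its ends lie in the affine space of
Lagrangian subspaces transversal to $\ell^-$. We call
$\gamma_V\in\Omega\Lambda(n)$ the relative Maslov loop of $V$.
\end{definition}

\begin{definition}\label{data-definition}
For an open interval $\mathcal I$, let $\cR_N(\mathcal I)$ be the set of
finitely supported measures on $\mathcal I$ whose atoms are non-negative
$n\times n$ matrices with ranks adding up to $N$. For $V\in\cV_N$, choose
orthonormal eigenfunctions $\psi_1,\dots,\psi_N$ with eigenvalues
$s_1,\dots,s_N\in(\lambda_1,\lambda_2)$, and write
$\psi_j=\X_b(\cdot;s_j)\beta_j$ near $b$. The spectral data of $V$ is the
measure
\[
\rho_V=\sum_{j=1}^N\beta_j\beta_j^*\,\delta_{s_j}
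\in\cR_N((\lambda_1,\lambda_2)).
\]
\end{definition}

A pair $(A,\beta)\in\F^{N\times N}\times\F^{n\times N}$ is \emph{observable} if
$\ker\beta$ contains no non-zero $A$-invariant subspace. If $A$ is self-adjoint
with eigenprojections $\Pi_s$, the \emph{measure of the pair} is
$\sum_s\beta\Pi_s\beta^*\delta_s$. This identifies $\cR_N(\mathcal I)$ with the
set of observable pairs with $A=A^*$ and $\sigma(A)\subset\mathcal I$, modulo
the free action $(A,\beta)\mapsto(g^{-1}Ag,\beta g)$ of the group $U_N$ of
linear isometries of $\F^N$. In this way $\cR_N(\mathcal I)$ becomes a
manifold, and it carries a bundle $\mathcal E$ associated with the action of
$U_N$ on $\F^N$.

\begin{definition}
Let $\cQ_{n,N}$ be the set of $N$-dimensional spaces of $\F^n$-valued
polynomials in one variable that are closed under differentiation. It is a
closed subvariety of the Grassmannian of $N$-planes in the polynomials of
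degree less than $N$, and so it has a tautological bundle of rank $N$.
\end{definition}

For example, $\cQ_{1,N}$ is a point and $\cQ_{n,1}=\F P^{n-1}$. Our main
theorem is the following.

\begin{theorem}\label{main-theorem}
Let Assumptions {\bf (A)}--{\bf (D)} hold. For every $N\ge0$, the map
\[
\cV_N\to\Omega\Lambda(n)\times\cR_N((\lambda_1,\lambda_2)),\qquad
V\mapsto(\gamma_V,\rho_V),
\]
is a weak homotopy equivalence. It yields a weak homotopy equivalence
\[
\cV_N\simeq\Omega\Lambda(n)\times\cQ_{n,N}
\]
under which the spectral bundle corresponds to the tautological bundle of
$\cQ_{n,N}$. The same holds for the subspace of those $V\in\cV_N$ for which
(\ref{system}) satisfies {\bf (B)}.
\end{theorem}

For every parameter space, then, the two invariants classify families up to
deformation, and they can be prescribed independently up to homotopy.

In stability problems one usually varies only the potential of a Schr\"odinger
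operator and counts the negative eigenvalues. In that case the loop space is
absent. Let $H=-d^2/dx^2+Q(x)$ act in $L^2((a,b),\F^n)$, with Dirichlet
conditions at finite endpoints. We assume that $Q$ is self-adjoint, bounded
below, and integrable on bounded subsets of $(a,b)$.

\begin{theorem}\label{schrodinger-theorem}
Suppose $\sigma_{\ess}(H)\subset(0,\infty)$. Let $\mathcal W_N$ be the space of
compactly supported self-adjoint $W\in L^1((a,b),\F^{n\times n})$ for which
$H+W$ is invertible and has Morse index $N$. Then the spectral data map
$\mathcal W_N\to\cR_N((-\infty,0))$ is a weak homotopy equivalence. Hence
$\mathcal W_N\simeq\cQ_{n,N}$, and the bundle of negative spectral subspaces
corresponds to the tautological bundle.
\end{theorem}

When $n=1$, Sturm theory shows that eigenvalues are simple and that
eigenfunctions can be normalized continuously, so spectral bundles are trivial.
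The next theorem gives the exact replacement for systems. We write
characteristic classes as symmetric polynomials in roots $t_1,\dots,t_N$. These
are Chern roots, with coefficients in $\Z$, if $\F=\C$, and Stiefel--Whitney
roots, with coefficients in $\Z_2$, if $\F=\R$.

\begin{theorem}\label{bundle-theorem}
The following hold in the setting of Theorem \ref{main-theorem} and in that of
Theorem \ref{schrodinger-theorem}.

(i) A vector bundle of rank $N$ over a finite CW complex $P$ is isomorphic to
the spectral bundle of a family if and only if it is a pullback of the
tautological bundle of $\cQ_{n,N}$. This is always so if
$\dim P<n\dim_\R\F$.

(ii) A characteristic class vanishes for all spectral bundles of rank $N$ if
and only if it lies in the ideal $(t_1^n,\dots,t_N^n)$.
\end{theorem}

We now return to oscillation, taking $\F=\C$. As in \cite{HS}, two Lagrangian
subspaces with frames $\binom{X_1}{Y_1}$ and $\binom{X_2}{Y_2}$ determine a
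unitary matrix
\begin{equation}\label{tildeW}
\tilde W(\ell_1,\ell_2)
=-(X_1+iY_1)(X_1-iY_1)^{-1}(X_2-iY_2)(X_2+iY_2)^{-1}
\end{equation}
with $\dim\ker(\tilde W+I)=\dim(\ell_1\cap\ell_2)$. Given a family in $\cV_N$,
set
\[
\tilde W_p(x)=\tilde W\big(\ell_a^{V_p}(x;\lambda_1),
\ell_b^{V_p}(x;\lambda_2)\big).
\]
We will see that for $x$ outside a compact interval, and all $p$, this matrix
lies in the contractible set of unitary matrices that do not have $-1$ as an
eigenvalue. It therefore defines a homotopy class
$\mas(V)\in[P,\Omega U(n)]$. We write $\Omega_NU(n)$ for the loops whose
determinant has winding number $N$.

\begin{theorem}\label{oscillation-theorem}
Let Assumptions {\bf (A)}--{\bf (D)} hold with $\F=\C$.

(i) For every family in $\cV_N$, the map
$[P,\Omega U(n)]\to[P,\Omega U(\infty)]\cong K(P)$ given by Bott periodicity
takes $\mas(V)$ to the class of the spectral bundle.

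(ii) If $\dim P\le2N$, then $V\mapsto(\gamma_V,\mas(V))$ is a bijection
\[
[P,\cV_N]\to[P,\Omega\Lambda(n)]\times[P,\Omega_NU(n)].
\]
\end{theorem}

When $P$ is a point, (i) is the equality $N=\mas$ of \cite{HS}. Part (ii) can
fail for $\dim P=2N+1$; see Section \ref{zero-modes-section}.

We next place these results in context. Renormalized oscillation theory
originates with Gesztesy, Simon and Teschl \cite{GST}. It was carried over to
Hamiltonian systems by Gesztesy and Zinchenko \cite{GZ}, and by Howard and
Sukhtayev \cite{HS2,HS}, who used the topological approach to Sturm theory due
to Bott \cite{Bott56} and Arnol'd \cite{Arnold}. The degree of $\gamma_V$ is a
count of the kind used in relative oscillation theory \cite{KT}. All of these
results concern integers.

For families, $K$-theoretic Maslov indices and spectral flows have been
developed by Nicolaescu \cite{Nicolaescu} and Waterstraat \cite{W13,W26}.
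Theorem \ref{oscillation-theorem}(i) is a formula of that type. Such formulas
compute a stable invariant, but they do not say whether it is complete, or
which values it takes, for differential systems of a fixed size. Completeness
at the level of connected components is known for strongly stable periodic
systems \cite{GL} and for gapped lattice Hamiltonians \cite{CS}. For
short-range matrix potentials, Theorem \ref{schrodinger-theorem} is suggested
by inverse scattering \cite{AM}, where bound states can be inserted with
arbitrary norming matrices, although that procedure does not preserve compact
support. We know of no earlier determination of the homotopy type in Theorem
\ref{main-theorem}.

The model space is classical. The varieties $\cQ_{n,N}$ form the filtration of
$\Omega SU(n)$ found by Mitchell \cite{Mitchell} and Segal \cite{Segal}; see
\cite{CM} for the real case. Moduli of observable pairs go back to Hazewinkel
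and Kalman \cite{HK}, and their decomposition by Hermite indices was used by
Helmke \cite{Helmke}. The cohomology of $\cQ_{n,N}$, and the range in which it
approximates the loop space, are known from these works. We include short
derivations in the form that we need.

The proof of Theorem \ref{main-theorem} rests on two observations. First, there
is a large class of perturbations that leave $\ell_b^V(\cdot;\lambda_2)$
unchanged, and along this class the resolvent at $\lambda_2$ is an
\emph{affine} function of the perturbation (Lemma \ref{affine-lemma}). This
turns a problem in a spectral gap into a Morse index problem. Morse's method of
broken extremals \cite{Milnor} then reduces it to block Jacobi matrices; see
\cite{BB} for a related link between such matrices and optimal control. Second,
the space of block Jacobi matrices of index $N$ can be identified by means of
the matrix moment problem (Lemma \ref{jacobi-lemma}).

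\begin{remark}
Theorem \ref{main-theorem} allows all self-adjoint perturbations of $B_0$. For
Schr\"odinger operators perturbed only through the potential, we prove a
classification below the essential spectrum but not in higher gaps. In higher
gaps, the restrictions in Theorem \ref{bundle-theorem} and the formula in
Theorem \ref{oscillation-theorem}(i) still apply to such families.
\end{remark}

{\it Plan of the paper}. Section \ref{operator-section} contains the operator
theory, and Section \ref{data-section} the topology of spectral data and of
Jacobi matrices. The four theorems are proved in Section
\ref{theorems-section}. Two applications follow in Section
\ref{applications-section}.

{\it Notational conventions}. We identify a bounded self-adjoint operator $q$
with its form $q[f]=\langle qf,f\rangle$. Its \emph{index} is the dimension of
its negative spectral subspace. We write $\D^k$ for the closed $k$-ball,
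$\chi_S$ for the indicator function of a set $S$, and
$\cR_N^-=\cR_N((-\infty,0))$. For $\lambda\in[\lambda_1,\lambda_2)$ we set
\[
\Delta=\lambda_2-\lambda_1,\qquad\kappa=\lambda_2-\lambda,\qquad
\mu(\lambda)=\frac1\Delta-\frac1\kappa.
\]
Thus $\mu$ is a decreasing bijection from $[\lambda_1,\lambda_2)$ onto
$(-\infty,0]$.

\section{The Perturbed Systems}\label{operator-section}

\subsection{Essentially Positive Forms}\label{forms-section}

A bounded form on a Hilbert space $\cH$ is \emph{essentially positive} if it is
the sum of a coercive form and a compact one.

\begin{lemma}\label{coercive-lemma}
Let $q$ be essentially positive, and let $0\le w_1\le w_2\le\cdots$ be bounded
forms. Suppose $q[f]>0$ for every $f\ne0$ on which all the $w_k$ vanish. Then
$q+kw_k$ is coercive for large $k$. In particular, $q$ is coercive on
$\ker w_k$. If the forms depend norm-continuously on a parameter in a compact
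space, $k$ can be chosen independently of the parameter.
\end{lemma}

\begin{proof}
If not, there are unit vectors $f_k$ with $q[f_k]+kw_k[f_k]\le1/k$. Let $f$ be
the weak limit of a subsequence. By weak lower semicontinuity, $w_j[f]=0$ for
all $j$ and $q[f]\le0$. Hence $f=0$, so the compact part of $q$ tends to zero
along the subsequence. This contradicts coercivity of the other part. The last
statement holds because coercivity of $q+kw_k$ is an open condition that
persists as $k$ increases.
\end{proof}

Suppose that $q$ is essentially positive and invertible, with index $N$. Let
$w\ge0$ be a bounded form such that $q$ is positive on $\ker w\setminus\{0\}$,
and let $u:\cH\to\F^n$ be bounded and linear. Choose $K>0$ so that $q+Kw$ is
coercive. In the inner product $q+Kw$, the operator $S=(q+Kw)^{-1}w$ is
self-adjoint, and the form $q$ is represented by $I-KS$. Hence
$1/K\notin\sigma(S)$, and the spectrum of $S$ above $1/K$ consists of $N$
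eigenvalues. Writing them as $1/(K+\mu_j)$, we obtain all negative eigenvalues
$\mu_j$ of the problem $qf=\mu wf$. Using $w$-orthonormal eigenvectors $f_j$,
we define
\begin{equation}\label{nu}
\nu(q,w,u)=\sum_{j=1}^N(uf_j)(uf_j)^*\delta_{\mu_j}.
\end{equation}
This measure belongs to $\cR_N^-$ exactly when $u$ annihilates no eigenvector
with negative eigenvalue. The Riesz projection of $S$ onto the span of the
$f_j$ is norm-continuous in $(q,w)$. Locally, therefore, (\ref{nu}) is the
measure of a pair $(A,\beta)$ that depends continuously on $(q,w,u)$. It
follows that the condition $\nu\in\cR_N^-$ is open, and that $\nu$ is
continuous where this condition holds.

Next, let $u(x):\cH\to\F^n$, $x\in(a,b)$, be a norm-continuous family of
bounded linear maps. A \emph{grid} is a finite set $x_1>x_2>\dots>x_m$ in
$(a,b)$. With it we associate the map
\[
e:\cH\to\F^{nm},\qquad ef=(u(x_1)f,\dots,u(x_m)f).
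\]
We call the grid \emph{fine} if $q$ is coercive on $\ker e$. If the grid is
fine and $e$ is onto, then for $\mu\le0$ we define a self-adjoint matrix
$T(\mu)$ by
\[
T(\mu)[\xi]=\min\{(q-\mu w)[f]:ef=\xi\}.
\]
The minimizer is unique. It is characterized by $ef=\xi$ together with
\begin{equation}\label{euler}
(q-\mu w)f=e^*\eta\quad\text{for some }\eta\in\F^{nm},
\end{equation}
and then $\eta=T(\mu)\xi$. These equations form an invertible linear system for
$(f,\eta)$, so $T(\mu)$ depends continuously on $(q,w,e)$. The minimizers for
$\mu=0$ form a $q$-orthogonal complement of $\ker e$. Hence, for every
self-adjoint matrix $D$,
\begin{equation}\label{same-index}
q+e^*De\ \text{ and }\ T(0)+D\ \text{ have the same index and nullity.}
\end{equation}

\begin{definition}
Let $q$ be essentially positive, and let $w\ge0$ be bounded with
$\ker w=\{0\}$. We call $(q,w,u(\cdot))$ a chain if the following hold.

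(H1) $q[f]>0$ whenever $f\ne0$ and $u(x)f=0$ for all $x$.

(H2) For every grid, $e$ is onto.

(H3) For every fine grid and every $\mu\le0$, the matrix $T(\mu)$ is block
tridiagonal, and its blocks $T_{j+1,j}(\mu)$ are invertible.
\end{definition}

Apply Lemma \ref{coercive-lemma} with $w_k=e_k^*e_k$, for an increasing
sequence of grids with dense union. By (H1), a compact family of chains has a
common fine grid. A fine grid remains fine when points are added.

\subsection{The Green's Function}\label{green-section}

For $V\in\cV^\circ$, let $\X=\X_V$ be the solution of (\ref{system}) at
$\lambda_2$ that equals $\X_b(\cdot;\lambda_2)$ near $b$. Let $\Y=\Y_V$ be the
solution that spans $\ell_a^V(\cdot;\lambda_2)$, normalized by $\Y^*J\X=I$.
Then $\X^*J\Y=-I$ and $\X\Y^*-\Y\X^*=J^{-1}$. For $f\in L^2_{B_1}$, set
\begin{equation}\label{green}
u_V(x)f=\int_x^b\X^*B_1f\,d\xi,\qquad
(R_Vf)(x)=\X(x)\int_a^x\Y^*B_1f\,d\xi+\Y(x)\,u_V(x)f.
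\end{equation}
By the Cauchy--Schwarz inequality, $u_V(x)$ is bounded and norm-continuous in
$(V,x)$. The function $y=R_Vf$ satisfies
\begin{equation}\label{inhomogeneous}
Jy'-(B_0+V+\lambda_2B_1)y=B_1f,\qquad \X(x)^*Jy(x)=-u_V(x)f.
\end{equation}

\begin{lemma}\label{resolvent-lemma}
The operator $R_V$ is bounded and self-adjoint on $L^2_{B_1}$, and it is
norm-continuous in $V\in\cV^\circ$. The function $R_Vf$ is the only solution of
the differential equation in (\ref{inhomogeneous}) that satisfies both boundary
conditions. The form
\[
q_V=R_V+\Delta^{-1}I
\]
is essentially positive, and for $\lambda\in[\lambda_1,\lambda_2)$ the
eigenspace of (\ref{system}) at $\lambda$ is $\ker(q_V-\mu(\lambda))$. In
particular, $V\in\cV_N$ if and only if $q_V$ is invertible with index $N$.
\end{lemma}

\begin{proof}
If $f$ has compact support, then $R_0f$ satisfies both boundary conditions and
so equals $(\mathcal L-\lambda_2)^{-1}f$. The right side of (\ref{green}) is
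continuous in $f$, locally uniformly in $x$. Hence
$R_0=(\mathcal L-\lambda_2)^{-1}$, and by {\bf (B)} the two absolutely
continuous representatives agree.

Let $V$ be supported in $[c,d]$. On $(d,b)$ we have $\X_V=\X_0$ and
$\Y_V=\Y_0+\X_0M$, where $M$ is a constant self-adjoint matrix. On $(d,b)^2$
the integral kernel of $R_V-R_0$ is therefore $\X_0(x)M\X_0(\xi)^*$. On $(a,c)$
we have $\Y_V=\Y_0g$ and $\X_Vg^*=\X_0+\Y_0M'$, with $g$ invertible and $M'$
self-adjoint. On $(a,c)^2$ the kernel is therefore $\Y_0(x)M'\Y_0(\xi)^*$.
Everywhere else, the kernels involve $\X$ only on $[c,b)$ and $\Y$ only on
$(a,d]$, where these solutions are square integrable. So $R_V-R_0$ is a
self-adjoint Hilbert--Schmidt operator. It is continuous in $V$, because
$\X_V$ and $\Y_V$ are continuous in $V$, uniformly on $[c,d]$.

On $(d,b)$, the function $R_Vf$ differs from $R_0(\chi_{(d,b)}f)$ by a
combination of the columns of $\X_0$. It therefore satisfies the boundary
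condition at $b$, and the same argument applies at $a$. Uniqueness holds
because $V\in\cV^\circ$.

By {\bf (D)} and the spectral mapping theorem,
$\sigma_{\ess}(R_0)\subset(-1/\Delta,\infty)$. Hence $q_V$ is essentially
positive. Finally, $\psi$ is an eigenfunction at $\lambda$ exactly when
$\psi=-\kappa R_V\psi$. A non-trivial eigenfunction is non-zero in $L^2_{B_1}$,
by {\bf (B)} applied outside the support of $V$.
\end{proof}

The next lemma is the key to the paper.

\begin{lemma}\label{affine-lemma}
Let $V\in\cV^\circ$, and let $C\in L^1((a,b),\F^{n\times n})$ be self-adjoint
with compact support. Set
\[
V^C=V+(J\X_V)\,C\,(J\X_V)^*.
\]
Then $V^C\in\cV^\circ$, $\X_{V^C}=\X_V$, $u_{V^C}=u_V$, and
\begin{equation}\label{affine}
q_{V^C}[f]=q_V[f]+\int_a^b\big(C(x)u_V(x)f,\,u_V(x)f\big)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Since $\X^*J\X=0$, we have $(V^C-V)\X=0$. This gives the first three
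statements. Write $u(x)$ for $u_V(x)f$, and set
\[
\tilde y=R_Vf+\X v,\qquad v(x)=\int_a^xC(\xi)u(\xi)\,d\xi.
\]
By (\ref{inhomogeneous}), $(J\X)^*\tilde y=u$. Consequently
\[
J\tilde y'-(B_0+V^C+\lambda_2B_1)\tilde y=B_1f+J\X v'-J\X Cu=B_1f.
\]
The function $v$ vanishes near $a$ and is constant near $b$, so $\tilde y$
satisfies both boundary conditions. Thus $\tilde y=R_{V^C}f$. Fubini's theorem
gives $\langle\X v,f\rangle=\int_a^b(Cu,u)\,dx$, which proves (\ref{affine}).
\end{proof}

We also need to interpret (\ref{euler}). Take any grid, and suppose
$(q_V-\mu(\lambda))f=e^*\eta$. Since
$u_V(x_j)^*\eta_j=\chi_{(x_j,b)}\X\eta_j$, the element $f$ is represented by
\begin{equation}\label{broken}
y=\kappa\Big(\sum_j\chi_{(x_j,b)}\X\eta_j-R_Vf\Big).
\end{equation}
By (\ref{inhomogeneous}), $y$ solves (\ref{system}) at $\lambda$ away from the
grid. It satisfies both boundary conditions, and
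\begin{equation}\label{jumps}
y(x_j^+)-y(x_j^-)=\kappa\X(x_j)\eta_j,\qquad
\X(x)^*Jy(x)=\kappa\,u_V(x)f.
\end{equation}
The second identity shows that $u_Vf$ is, up to the factor $\kappa$, the
two-energy Wronskian of renormalized oscillation theory.

\begin{lemma}\label{chain-lemma}
If $V\in\cV^\circ$ and (\ref{system}) satisfies {\bf (B)}, then
$(q_V,I,u_V(\cdot))$ is a chain.
\end{lemma}

\begin{proof}
If $u_V(\cdot)f\equiv0$, then $\X^*B_1f=0$ a.e., while $R_Vf$ takes values in
the range of $\X$. Hence $\langle R_Vf,f\rangle=0$, which gives (H1). By
{\bf (B)}, the integral of $\X^*B_1\X$ over any subinterval is positive
definite. So $\int\X^*B_1f$ can be prescribed independently on each grid
interval, which gives (H2).

For (H3), suppose $u_V(x_k)f=0$, and put $f_+=\chi_{(x_k,b)}f$ and
$f_-=\chi_{(a,x_k)}f$. Then $u_V(\cdot)f_\pm$ are the corresponding cut-offs of
$u_V(\cdot)f$. Moreover $R_Vf_+=0$ on $(a,x_k)$, so $f_+$ is
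$(q_V-\mu)$-orthogonal to every function supported in $(a,x_k)$.

Now let $\xi$ have $\xi_j$ as its only non-zero block, and let $f$ be the
minimizer. The parts of $f$ to the left of $x_{j+1}$ and to the right of
$x_{j-1}$ lie in $\ker e$ and are $(q_V-\mu)$-orthogonal to the rest of $f$.
Since the grid is fine, minimality forces these parts to vanish. Minimizers
belonging to non-adjacent blocks are therefore $(q_V-\mu)$-orthogonal, so
$T(\mu)$ is block tridiagonal.

Finally, suppose $\eta_{j+1}=T_{j+1,j}(\mu)\xi_j=0$. Then the function $y$ in
(\ref{broken}) is continuous at $x_{j+1}$. By {\bf (B)} it vanishes just to the
left of $x_{j+1}$, and so it vanishes on $(x_{j+1},x_j)$. Hence
$\xi_j=u_V(x_j)f=u_V(x_{j+1})f=0$.
\end{proof}

It remains to compare (\ref{nu}) with the spectral data $\rho_V$. Set
\[
G_d(\lambda)=\kappa^{-1}\X_b(d;\lambda_2)^*J\X_b(d;\lambda),\qquad
\lambda\in[\lambda_1,\lambda_2).
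\]

\begin{lemma}\label{normalization-lemma}
There is $d_0\in(a,b)$ such that $G_d(\lambda)$ is invertible for all
$d\ge d_0$ and $\lambda\in[\lambda_1,\lambda_2)$. For such $d$, the map
\[
h_d:\sum_sM_s\delta_s\mapsto\sum_sG_d(s)M_sG_d(s)^*\delta_{\mu(s)}
\]
is a homeomorphism $\cR_N((\lambda_1,\lambda_2))\to\cR_N^-$ that depends
continuously on $d$. If $V\in\cV_N$ is supported in $(a,d]$, then
\begin{equation}\label{two-data}
\nu(q_V,I,u_V(d))=h_d(\rho_V).
\end{equation}
The map $V\mapsto\rho_V$ is continuous, and it pulls $\mathcal E$ back to the
spectral bundle.
\end{lemma}

\begin{proof}
By Lemma \ref{coercive-lemma}, we can choose $d_0$ so that $q_0$ is coercive on
functions supported in $(d_0,b)$. Suppose $G_d(\lambda)v=0$. Since
$\X_0(d)$ spans a Lagrangian subspace, $\X_b(d;\lambda)v=\X_0(d)\eta$ for some
$\eta$. Put
\[
f=\chi_{(d,b)}\X_b(\cdot;\lambda)v,\qquad y=f-\chi_{(d,b)}\X_0\eta.
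\]
Then $y$ is absolutely continuous and $y=-\kappa R_0f$. As $y(d)=0$, we obtain
$u_0(d)f=0$ from (\ref{inhomogeneous}), and so
$\langle y,f\rangle=\|f\|^2$. This gives $q_0[f]=\mu(\lambda)\|f\|^2\le0$.
Hence $f=0$, and $v=0$ by {\bf (B)}.

On pairs, $h_d$ is given by
$(A,\beta)\mapsto(\mu(A),\sum_sG_d(s)\beta\Pi_s)$. This map is
$U_N$-equivariant. It is continuous in $(d,A,\beta)$ by the continuous
functional calculus, applied to each entry of $G_d$, and it has an inverse of
the same form. By (\ref{jumps}) with $\eta=0$, the eigenfunctions in Definition
\ref{data-definition} satisfy $u_V(d)\psi_j=G_d(s_j)\beta_j$. This proves
(\ref{two-data}). The last statement follows from the discussion after
(\ref{nu}).
\end{proof}

\section{The Space of Spectral Data}\label{data-section}

A homeomorphism between open intervals identifies the corresponding spaces
$\cR_N(\mathcal I)$, together with their bundles. We omit the interval when it
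plays no role.

\subsection{Observable Pairs}

Let $\cO$ be the space of all observable pairs, and let $\cO^s\subset\cO$
consist of those with $A=A^*$. Thus $\cR_N=\cO^s/U_N$.

\begin{lemma}\label{model-lemma}
The natural map $\cR_N\to\cO/GL_N(\F)$ is a homotopy equivalence. The classes
of pairs with $A$ nilpotent form a copy of $\cQ_{n,N}$, whose inclusion in
$\cO/GL_N(\F)$ is also a homotopy equivalence. Under these maps, $\mathcal E$
corresponds to the tautological bundle.
\end{lemma}

\begin{proof}
{\it Strata.} Let $\beta^1,\dots,\beta^n$ be the rows of $\beta$. Let $Z_i$ be
the span of the row vectors $\beta^jA^l$ with $j\le i$ and $l\ge0$.
Observability means that $\dim Z_n=N$. For each $n$-tuple
$k=(k_1,\dots,k_n)$ of non-negative integers with sum $N$, let $\cO_k$ be the
set on which $\dim Z_i=k_1+\dots+k_i$ for all $i$.

Let $\Gamma_k$ be the matrix with rows $\beta^iA^l$, $0\le l<k_i$, ordered
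first by $i$ and then by $l$. On the open set where $\Gamma_k$ is invertible,
we have global coordinates: the matrix $\Gamma_k\in GL_N(\F)$, and the
coefficients of the $n$ vectors $\beta^iA^{k_i}$ with respect to the rows of
$\Gamma_k$. These charts show that $\cO$ is a principal $GL_N(\F)$-bundle over
a manifold. The set $\cO_k$ lies in the $k$th chart. It is cut out by requiring
each $\beta^iA^{k_i}$ to be a combination of the first $k_1+\dots+k_i$ rows.
Hence $\cO_k$ is the product of $GL_N(\F)$ with a vector space, and its
codimension over $\F$ is
\[
\sum_i(N-k_1-\dots-k_i)=\sum_i(i-1)k_i.
\]
Each $\dim Z_i$ is lower semicontinuous. So if we list the strata by increasing
codimension, every initial segment has open union.

The Gram--Schmidt process, applied to the rows of $\Gamma_k$, gives a
$U_N$-equivariant homotopy equivalence $\cO_k\to U_N$. Consider its restriction
to $\cO^s_k=\cO^s\cap\cO_k$. The fiber over the identity consists of the pairs
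of the following form. The matrix $A$ is a direct sum of scalar Jacobi matrices
of sizes $k_i$ with positive off-diagonal entries. The row $\beta^i$ is an
arbitrary element of $Z_{i-1}$ plus, if $k_i>0$, a positive multiple of the
first basis vector of the $i$th block. This fiber is convex. Therefore
$\cO^s_k/U_N$ is contractible, and $\cO^s_k\to\cO_k$ is a homotopy equivalence.

{\it Gluing.} The closed submanifold $\cO^s$ is transversal to $\cO_k$. Indeed,
small variations of $A$ that preserve the flag $(Z_i)$ stay in $\cO_k$, and
every matrix is the sum of a flag-preserving matrix and a self-adjoint one.

We now add the strata one at a time. By the tubular neighborhood theorem, each
new union is the homotopy pushout of the previous union and $\cO_k$ along the
normal sphere bundle of $\cO_k$. By transversality we may choose the tubular
neighborhood to restrict to one of $\cO^s_k$ in $\cO^s$, and the inclusion of
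normal sphere bundles is then a homotopy equivalence. By induction,
$\cO^s\to\cO$ is a weak equivalence. So is $U_N\to GL_N(\F)$. The homotopy
sequences of the two principal bundles give the first assertion.

{\it The nilpotent locus.} The characteristic polynomial of $A$ defines a
proper map on $\cO/GL_N(\F)$. To see this, choose representatives with
\[
\sum_{l<N}(\beta A^l)^*\beta A^l=I.
\]
This is a closed condition that implies observability. It gives
$\|\beta A^l\|\le1$ for $l<N$, and $\|A\|^2\le1+\|\beta A^N\|^2$. By the
Cayley--Hamilton theorem, $\|\beta A^N\|$ is bounded in terms of the
characteristic polynomial.

It follows that the nilpotent locus is compact. It also follows that the
scaling $A\mapsto tA$, $0<t\le1$, which preserves this locus, moves any compact
set into any given neighborhood of it. The locus is a real analytic subset of a
manifold, so it is a deformation retract of some neighborhood. Hence all
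relative homotopy groups vanish.

Finally, send a nilpotent pair to the space of polynomials
$\{\beta e^{tA}v:v\in\F^N\}$. This is a continuous bijection from the nilpotent
locus onto $\cQ_{n,N}$. Its inverse takes $A$ to be differentiation and $\beta$
to be evaluation at $0$. The map $v\mapsto\beta e^{tA}v$ identifies the
bundles.
\end{proof}

\begin{lemma}\label{cohomology-lemma}
Use coefficients in $\Z$ if $\F=\C$, and in $\Z_2$ if $\F=\R$. The ring
$H^*(\cR_N)$ is generated by the characteristic classes of $\mathcal E$. The
relations among them are exactly the symmetric polynomials in the ideal
$(t_1^n,\dots,t_N^n)$. The space $\cR_N$ is connected, and it is simply
connected if $\F=\C$.
\end{lemma}

\begin{proof}
The sets $\cO^s_k/U_N$ decompose $\cR_N$ into $L=\binom{N+n-1}{N}$ contractible
submanifolds. If $\F=\R$, the Thom--Gysin sequences show that $H^*(\cR_N)$ has
dimension at most $L$. If $\F=\C$, all real codimensions are even, so
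$H^*(\cR_N)$ is free of rank $L$.

Define $\iota:(\F P^{n-1})^N\to\cR_N$ by sending $N$ lines to
$\sum_jP_j\delta_j$, where $P_j$ is the orthogonal projection onto the $j$th
line. Then $\iota^*\mathcal E$ is the sum of the $N$ tautological line bundles.
The cohomology of $(\F P^{n-1})^N$ is the polynomial ring in $t_1,\dots,t_N$
modulo $(t_1^n,\dots,t_N^n)$. So $\iota^*$ maps the ring of characteristic
classes of $\mathcal E$ onto the span of the monomial symmetric polynomials
with all exponents less than $n$. This span is a direct summand of rank $L$.
Comparing ranks, we see that $\iota^*$ is injective and has exactly this image.
This proves the statements on cohomology, and also connectedness.

If $\F=\C$, the contractible open stratum has a complement of real codimension
at least two. Hence $\cR_N$ is simply connected.
\end{proof}

We will use the following criterion for convergence. Suppose that measures
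$\nu_j\in\cR_N$ have uniformly bounded supports and converge weakly to
$\nu\in\cR_N$. Then $\nu_j\to\nu$ in $\cR_N$. Indeed, representing pairs are
bounded, and any limit of them has measure $\nu$. Such a limit is observable,
because $\nu$ has total rank $N$.

\subsection{Block Jacobi Matrices}

Fix $m>N$. Let $\cJ$ be the space of invertible self-adjoint block tridiagonal
matrices $M$ of index $N$, with $m$ diagonal blocks of size $n$, and with all
blocks $M_{j,j+1}$ equal to $I_n$. Let $\pi(M)\in\cR_N^-$ be the restriction to
$(-\infty,0)$ of the measure of the observable pair $(M,(I_n,0,\dots,0))$.

\begin{lemma}\label{jacobi-lemma}
The map $\pi:\cJ\to\cR_N^-$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\hat\cJ$ be the space of pairs $(\alpha_0,M)$, where $\alpha_0$ is a
positive definite $n\times n$ matrix and $M$ is as before, except that its
off-diagonal blocks $\alpha_1,\dots,\alpha_{m-1}$ are arbitrary positive
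definite matrices. There is a unique block diagonal congruence, with first
block $I_n$, that turns these blocks into $I_n$. It identifies $\hat\cJ$ with
the product of $\cJ$ and a convex set. Let $\spm(\alpha_0,M)$ be the measure of
$(M,(\alpha_0,0,\dots,0))$, and extend $\pi$ to $\hat\cJ$ by taking the
negative part of this measure. It suffices to treat the extended map.

We recall the matrix form of Favard's theorem and of Gauss quadrature
\cite{DPS}. Let $\mathcal P$ be the space of $\F^n$-valued polynomials of
degree less than $m$. Call a compactly supported non-negative matrix measure
$\rho$ \emph{definite} if $\int(d\rho\,\phi,\phi)>0$ for all non-zero
$\phi\in\mathcal P$. Block Gram--Schmidt orthonormalization of
$I_n,sI_n,\dots,s^{m-1}I_n$ then represents the form
$\int s\,(d\rho\,\phi,\phi)$ on $\mathcal P$ by a block tridiagonal matrix $M$.
The basis is uniquely fixed by asking that it begin with
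$\alpha_0^{-1}$, where $\alpha_0=\rho(\R)^{1/2}$, and that the off-diagonal
blocks be positive definite. Write $\Jac\rho=(\alpha_0,M)$. Then:
\begin{itemize}
\item $\Jac\rho$ is a continuous function of the moments of $\rho$ of orders at
most $2m-1$;
\item $\spm(\Jac\rho)$ has the same moments of these orders as $\rho$, and it
is supported in the convex hull of the support of $\rho$;
\item $\spm(\alpha_0,M)$ is definite, and
$\Jac(\spm(\alpha_0,M))=(\alpha_0,M)$.
\end{itemize}

Suppose $\nu\in\cR_N^-$, $\sigma$ has compact support in $(0,\infty)$, and
$\nu+\sigma$ is definite. The form that defines $\Jac(\nu+\epsilon\sigma)$ is
$-H_-+\epsilon H_+$, where
\[
H_-[\phi]=\int|s|\,(d\nu\,\phi,\phi),\qquad
H_+[\phi]=\int s\,(d\sigma\,\phi,\phi).
\]
By Lagrange interpolation, $H_-$ has rank $N$. By definiteness, $H_+$ is
positive on $\ker H_-$. Hence $\Jac(\nu+\epsilon\sigma)\in\hat\cJ$ exactly when
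$-H_-+\epsilon H_+$ is negative definite on some $N$-dimensional subspace. This
holds for small $\epsilon>0$. It persists when $\epsilon$ decreases, and it is
an open condition on the moments.

Let $\tau$ be $I_n$ times Lebesgue measure on $[1,2]$. By a partition of unity,
there is a continuous function $\epsilon(\nu)>0$ such that
\[
\varsigma(\nu):=\Jac(\nu+\epsilon(\nu)\tau)\in\hat\cJ.
\]
We claim that $\varsigma$ is a homotopy inverse of $\pi$.

{\it The composition $\varsigma\pi$.} Split $\spm(\alpha_0,M)=\nu+\sigma$ into
its negative and positive parts. Choose a sufficiently small continuous
function $\epsilon'\in(0,1]$ on $\hat\cJ$, and apply $\Jac$ along the three
line segments
\[
\nu+\sigma\ \longrightarrow\ \nu+\epsilon'\sigma\ \longrightarrow\
\nu+\epsilon'\tau\ \longrightarrow\ \nu+\epsilon(\nu)\tau.
\]
All of these measures are definite, and by the preceding discussion the
resulting path stays in $\hat\cJ$. This is a homotopy from the identity to
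$\varsigma\pi$.

{\it The composition $\pi\varsigma$.} Consider
$\pi\Jac(\nu+t\epsilon(\nu)\tau)$ for $0<t\le1$. We must show that it extends
continuously to $t=0$ with value $\nu$. Let $\nu_j\to\nu$ and $t_j\to0$, and
let $\rho$ be a weak limit point of the measures
$\rho_j=\spm\Jac(\nu_j+t_j\epsilon(\nu_j)\tau)$, which have bounded masses and
supports. Then $\rho$ and $\nu$ have the same moments up to order
$2m-1\ge2N$.

Let $\varphi$ be the monic scalar polynomial with simple zeros at the atoms of
$\nu$. Its degree is at most $N$, so
$\int\varphi^2d\rho=\int\varphi^2d\nu=0$. Thus $\rho$ is carried by the atoms
of $\nu$, and interpolation gives $\rho=\nu$. Since $\nu$ has no mass on
$[0,\infty)$, the negative parts of the $\rho_j$ also converge weakly to $\nu$.
They have total rank $N$, so they converge in $\cR_N^-$.
\end{proof}

We can now solve an extension problem for an arbitrary chain. For a
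self-adjoint $C\in L^1$ with compact support, write
$q^C[f]=q[f]+\int(C(x)u(x)f,u(x)f)\,dx$.

\begin{lemma}\label{extension-lemma}
Let $(q_p,w,u_p(\cdot))$, $p\in\D^k$, be a norm-continuous family of chains,
and let $x_1>\dots>x_m$ be a common fine grid with $m>N$. Let
$p\mapsto\nu_p\in\cR_N^-$ be continuous on $\D^k$. Suppose that for
$p\in\partial\D^k$ the form $q_p$ is invertible with index $N$, and
$\nu_p=\nu(q_p,w,u_p(x_1))$. Then there is an $L^1$-continuous family of
self-adjoint $C_p$, supported in a compact subset of $(a,x_1]$, with the
following properties.

(i) $C_p=0$ for $p\in\partial\D^k$.

(ii) $q_p^{C_p}$ is invertible with index $N$ for all $p\in\D^k$.

(iii) The map $p\mapsto\nu(q_p^{C_p},w,u_p(x_1))$ takes values in $\cR_N^-$ and
is homotopic to $p\mapsto\nu_p$ relative to $\partial\D^k$.
\end{lemma}

\begin{proof}
By (H3), there is a unique invertible block diagonal matrix $g_p$, with first
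block $I_n$, such that the off-diagonal blocks of $M_p:=g_p^*T_p(0)g_p$ equal
$I_n$. It is continuous in $p$. For $M\in\cJ$, the matrix
\[
D(p,M)=(g_p^*)^{-1}Mg_p^{-1}-T_p(0)
\]
is block diagonal. By (\ref{same-index}), the form
$q_{p,M}=q_p+e_p^*D(p,M)e_p$ is invertible with index $N$. For $t\in[0,1]$, set
\[
w_{p,t}=(1-t)w+t\,e_p^*(g_pg_p^*)^{-1}e_p,\qquad
F_t(p,M)=\nu(q_{p,M},w_{p,t},u_p(x_1)).
\]
This is defined also for $t=1$, because $q_{p,M}$ is coercive on $\ker e_p$.

We check that $F_t(p,M)\in\cR_N^-$. Suppose $q_{p,M}f=\mu w_{p,t}f$ with
$\mu<0$, and put $\xi=e_pf$. Then $f$ satisfies (\ref{euler}) with $(1-t)\mu$
in place of $\mu$. So $f$ is the minimizer for $\xi$, and
\[
\big(T_p((1-t)\mu)+D(p,M)-t\mu(g_pg_p^*)^{-1}\big)\xi=0.
\]
This is a three-term recurrence with invertible off-diagonal coefficients. If
$\xi_1=u_p(x_1)f=0$, then $\xi=0$, and so $f=0$. Thus $F_t$ is a homotopy of
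maps $\D^k\times\cJ\to\cR_N^-$.

At $t=1$, the substitution $\xi=g_p\zeta$ turns the recurrence into
$M\zeta=\mu\zeta$, with $w_{p,1}[f]=|\zeta|^2$ and $\xi_1=\zeta_1$. Hence
$F_1(p,M)=\pi(M)$. By Lemma \ref{jacobi-lemma}, $F_0$ is a homotopy
equivalence.

For $p\in\partial\D^k$, we have $M_p\in\cJ$, $D(p,M_p)=0$ and
$F_0(p,M_p)=\nu_p$. Since $F_0$ is a homotopy equivalence, the boundary map
$p\mapsto(p,M_p)$ extends to a map $p\mapsto(\theta(p),\tilde M_p)$ from $\D^k$
to $\D^k\times\cJ$ whose composition with $F_0$ is homotopic to $\nu_p$
relative to the boundary. As $\D^k$ is convex, we may take $\theta(p)=p$.

Let $D_1(p),\dots,D_m(p)$ be the blocks of $D(p,\tilde M_p)$, and set
\[
C_p=\sum_{j=1}^m\epsilon^{-1}\chi_{[x_j-\epsilon,x_j]}D_j(p).
\]
Then (i) holds. The forms $q_p^{C_p}$ are norm-continuous in $(p,\epsilon)$,
and they converge to $q_{p,\tilde M_p}$ as $\epsilon\to0$, uniformly in $p$.
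The remaining conditions are open, so (ii) and (iii) hold for small $\epsilon$.
\end{proof}

\section{Proofs of the Main Theorems}\label{theorems-section}

We use the standard lifting criterion. A map $F:\mathcal X\to\mathcal Y$ is a
weak homotopy equivalence if the following holds for all $k\ge0$. Whenever
$\phi:\partial\D^k\to\mathcal X$ and $\psi:\D^k\to\mathcal Y$ satisfy
$F\phi=\psi$ on $\partial\D^k$, the map $\phi$ has an extension $\tilde\phi$ to
$\D^k$ with $F\tilde\phi$ homotopic to $\psi$ relative to $\partial\D^k$.
Solvability of such a problem is unaffected by a homotopy of the compatible pair
$(\phi,\psi)$.

\subsection{Proof of Theorem \ref{main-theorem}}

{\it The relative Maslov loop.} We first show that
$\gamma:\cV^\circ\to\Omega\Lambda(n)$ is a weak equivalence. It suffices to
consider perturbations supported in a fixed interval $[c,d]$. The group
\[
\Sp=\{g\in\F^{2n\times2n}:g^*Jg=J\}
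\]
is connected and acts transitively on $\Lambda(n)$. Let $\Phi_V$ be the
fundamental matrix at $\lambda_2$ that equals $\Phi_0$ at $d$, and put
$\Psi_V=\Phi_0^{-1}\Phi_V$. Then $J\Psi_V'=\Phi_0^*V\Phi_0\Psi_V$ and
$\gamma_V=\Psi_V\ell^+$.

The map $V\mapsto\Psi_V$ is a homeomorphism from the vector space of all
perturbations supported in $[c,d]$ onto the group of $W^{1,1}$ paths in $\Sp$
with $\Psi(d)=I$. This group is therefore contractible. The orbit map
$\Psi\mapsto\Psi(c)\ell^+$ is onto $\Lambda(n)$ and has local sections, so it
is a fiber bundle. Evaluation at $c$ is likewise a fibration on the
contractible space of continuous paths in $\Lambda(n)$ that equal $\ell^+$ at
$d$. The map $\Psi\mapsto\Psi\ell^+$ is a map between these fibrations. By the
five lemma, it is a weak equivalence on fibers, and hence over the set of
subspaces transversal to $\ell^-$. Over that set it is $\gamma$.

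{\it Restoring Assumption {\bf (B)}.} Enumerate the rationals as
$r_1,r_2,\dots$, and let $S_t$ be the union of the intervals
$(r_j-t2^{-j},r_j+t2^{-j})$. Then
\begin{equation}\label{restore}
(t,V)\mapsto(1-\chi_{S_t})V,\qquad t\ge0,
\end{equation}
is $L^1$-continuous and is the identity at $t=0$. For $t>0$, every interval
contains a subinterval on which the new perturbation vanishes, so the new
system satisfies {\bf (B)}. The sets $\cV^\circ$ and $\cV_N$ are open, so a
compact family in either of them stays there for small $t$. In particular, the
inclusion into $\cV_N$ of the subspace on which {\bf (B)} holds is a weak
equivalence.

{\it The lifting problem.} It remains to show that
\[
\cV_N\to\cV^\circ\times\cR_N((\lambda_1,\lambda_2)),\qquad
V\mapsto(V,\rho_V),
\]
is a weak equivalence. Let $(V_p,\rho_p)$, $p\in\D^k$, be a family in the
target, with $V_p\in\cV_N$ and $\rho_p=\rho_{V_p}$ for $p\in\partial\D^k$. We
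apply (\ref{restore}) for a short time, and extend the resulting deformation of
$\rho_p$ from $\partial\D^k$ to $\D^k$. We may thus assume that {\bf (B)} holds
for every $V_p$.

By Lemma \ref{chain-lemma}, $(q_{V_p},I,u_{V_p}(\cdot))$ is a family of chains.
Choose a common fine grid with more than $N$ points, whose largest point
$d=x_1$ lies to the right of $d_0$ and of the supports of the $V_p$. By
(\ref{two-data}), Lemma \ref{extension-lemma} applies with
$\nu_p=h_d(\rho_p)$. Let $C_p$ be the family that it provides, and set
$\tilde V_p=V_p^{C_p}$.

By Lemmas \ref{resolvent-lemma} and \ref{affine-lemma},
$\tilde V_p\in\cV_N$ for all $p$, and $\tilde V_p=V_p$ on $\partial\D^k$. The
perturbations $V_p^{tC_p}$, $0\le t\le1$, join $V_p$ to $\tilde V_p$ within
$\cV^\circ$, relative to $\partial\D^k$. Finally, $\tilde V_p$ is supported in
$(a,d]$. So (\ref{two-data}) and Lemma \ref{extension-lemma}(iii) show that
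$\rho_{\tilde V_p}$ is homotopic to $\rho_p$ relative to $\partial\D^k$. This
solves the lifting problem.

The statements about $\cQ_{n,N}$ and the spectral bundle follow from Lemmas
\ref{normalization-lemma} and \ref{model-lemma}.\hfill$\square$

\subsection{Proof of Theorem \ref{schrodinger-theorem}}

Let $\cH$ be the form domain of $H$, and set
\[
q_W[\phi]=\int_a^b\big(|\phi'|^2+((Q+W)\phi,\phi)\big)dx,\qquad
w[\phi]=\int_a^b|\phi|^2dx,\qquad u(x)\phi=\phi(x).
\]
The form $q_0$ is essentially positive by hypothesis. The difference $q_W-q_0$
is compact and depends continuously on $W$. Conditions (H1) and (H2) are clear.

A function in $\cH$ that vanishes at a grid point is the sum of its left and
right parts, and these are orthogonal for both forms. As in Lemma
\ref{chain-lemma}, it follows that $T(\mu)$ is block tridiagonal, and that the
minimizer for a single block $\xi_j$ vanishes to the left of $x_{j+1}$. This
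minimizer solves $-\phi''+(Q+W)\phi=\mu\phi$ away from the grid, and its
derivative jumps by $-\eta_i$ at $x_i$. If $\eta_{j+1}=0$, it therefore
vanishes on $[x_{j+1},x_j]$, so $\xi_j=0$. Hence $(q_W,w,u(\cdot))$ is a chain
for every $W$.

For $\lambda<0$, let $G_d(\lambda)$ now denote the upper block of the frame
$\X_b(d;\lambda)$, whose columns have the form $\binom{\phi}{\phi'}$. If
$G_d(\lambda)$ is singular, there is a Dirichlet eigenfunction $\phi$ on
$(d,b)$ with $q_0[\phi]=\lambda w[\phi]<0$. By Lemma \ref{coercive-lemma}, this
cannot happen for $d$ close to $b$. For such $d$, define $h_d$ as in Lemma
\ref{normalization-lemma}, with $\mu(s)$ replaced by $s$. It is a
homeomorphism, and $\nu(q_W,w,u(d))=h_d(\rho_W)$ for $W\in\mathcal W_N$
supported in $(a,d]$.

Now let $W_p\in\mathcal W_N$ be given for $p\in\partial\D^k$, together with an
extension $\rho_p$ of its spectral data to $\D^k$. Extend $W_p$ to $\D^k$
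within the vector space of all potentials. Choose the grid as in the previous
proof, and apply Lemma \ref{extension-lemma} with $\nu_p=h_d(\rho_p)$. Then
$W_p+C_p$ solves the lifting problem. Lemma \ref{model-lemma} gives the
remaining statements.\hfill$\square$

\subsection{Proof of Theorem \ref{bundle-theorem}}

By Theorems \ref{main-theorem} and \ref{schrodinger-theorem}, every map
$P\to\cR_N$ is homotopic to the spectral data of a family. The spectral bundles
are therefore exactly the pullbacks of $\mathcal E$. With Lemma
\ref{model-lemma}, this gives the first statement of (i).

Statement (ii) follows from Lemma \ref{cohomology-lemma}. A class in the ideal
vanishes on $\mathcal E$. A class outside the ideal is non-zero on
$\iota^*\mathcal E$, which is a spectral bundle over $(\F P^{n-1})^N$.

For the second statement of (i), consider the pairs with $\dim Z_n=j<N$. Such a
pair is specified by the subspace $Z_n$, a matrix $A$ that preserves it, and
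$n$ rows in it. These pairs therefore form a set of dimension at most
\[
j(N-j)+(N^2-j(N-j))+nj=N^2+nj
\]
over $\F$. So the complement of $\cO$ in the vector space of all pairs is an
algebraic set of real codimension at least $rn$, where $r=\dim_\R\F$. It
follows that $\cO$ is $(rn-2)$-connected. If $E$ is a bundle of rank $N$ over
$P$ and $\dim P<rn$, the associated bundle with fiber $\cO$ has a section. This
section defines a map $P\to\cO/GL_N(\F)$ that pulls the universal bundle back
to $E$. Lemma \ref{model-lemma} completes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{oscillation-theorem}}

We write $q=q_{V_p}$ and $R=R_{V_p}$, and we suppress the superscript $V_p$ on
$\ell_a$ and $\ell_b$. Both $q$ and $q^{-1}$ are essentially positive. By Lemma
\ref{coercive-lemma}, there is an interval $[c,d]$, with $d\ge d_0$ and
containing all the supports, such that for every $p$ both forms are coercive on
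functions that vanish on $[c,d]$.

{\it The outer shelves.} We claim that for all
$\lambda\in[\lambda_1,\lambda_2]$,
\begin{equation}\label{outer}
\begin{aligned}
\ell_a(x;\lambda)\cap\ell_b(x;\lambda_2)&=\{0\}\quad\text{for }x\le c,\\
\ell_a(x;\lambda_1)\cap\ell_b(x;\lambda)&=\{0\}\quad\text{for }x\ge d.
\end{aligned}
\end{equation}
Suppose the first relation fails. Then $\lambda\ne\lambda_2$, and the two
solutions join to form a function $y$ with $y=-\kappa Rf$, where
$f=\chi_{(a,x)}y\ne0$. This gives $q[f]=\mu(\lambda)\|f\|^2\le0$, a
contradiction.

Suppose the second relation fails. Then
$\theta=\lambda-\lambda_1\in(0,\Delta]$, and the joined function satisfies
$y=-Rg$, where $g=\Delta y-\theta f$ and $f=\chi_{(x,b)}y\ne0$. Hence
$qg=-\theta f/\Delta$, and so
\[
q^{-1}[f]=-\frac{\Delta}{\theta}(\Delta-\theta)\|f\|^2\le0.
\]
This is again a contradiction. In particular, $\mas(V)$ is well defined and is
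represented by $\tilde W_p$ on $[c,d]$.

{\it The Maslov box.} We adapt the homotopy argument of \cite{HS}. Consider
$\tilde W(\ell_a(x;\lambda),\ell_b(x;\lambda'))$ on the convex set of all
$(x,\lambda,\lambda')\in[c,d]\times[\lambda_1,\lambda_2]^2$. Our path runs from
$(c,\lambda_1,\lambda_2)$ to $(d,\lambda_1,\lambda_2)$. Slide its initial point
to $(c,\lambda_2,\lambda_2)$ and then to $(d,\lambda_2,\lambda_2)$. Slide its
final point to $(d,\lambda_1,\lambda_1)$. The two subspaces stay transversal at
the moving endpoints, by (\ref{outer}) and because $\lambda_2$ is not an
eigenvalue. Hence $\mas(V)$ is represented by
\begin{equation}\label{top-shelf}
\tilde W(\ell_a(d;\lambda),\ell_b(d;\lambda)),\qquad
\lambda\text{ decreasing from }\lambda_*\text{ to }\lambda_1.
\end{equation}
Here $\lambda_*<\lambda_2$ is chosen so that no $V_p$ has an eigenvalue in
$[\lambda_*,\lambda_2]$.

{\it The top shelf.} Suppose $\lambda\in[\lambda_1,\lambda_*]$ is not an
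eigenvalue, and write $\mu=\mu(\lambda)$. Set
\[
\cM(\mu)=u_{V_p}(d)(q-\mu)^{-1}u_{V_p}(d)^*,\qquad
S(\lambda)=\begin{pmatrix}\kappa^{-1}\X_b(d;\lambda)G_d(\lambda)^{-1}&
\X_b(d;\lambda_2)\end{pmatrix}.
\]
The definition of $G_d$ shows that $S(\lambda)\in\Sp$. Apply (\ref{broken}) and
(\ref{jumps}) to the one-point grid $\{d\}$, with
$f=(q-\mu)^{-1}u_{V_p}(d)^*\eta$. We find
$y(d^+)=\X_b(d;\lambda)G_d(\lambda)^{-1}\cM\eta$, and therefore
\[
y(d^-)=\kappa S(\lambda)\binom{\cM\eta}{-\eta}\in\ell_a(d;\lambda).
\]
Thus $S^{-1}\ell_a$ has the frame $\binom{\cM}{-I}$, while $S^{-1}\ell_b$ has
the frame $\binom I0$. The path $S$ is continuous on $[\lambda_1,\lambda_*]$
and independent of $p$. It can be contracted to the identity in $\Sp$, so
applying $S^{-1}$ does not change the class of (\ref{top-shelf}).

Let $\nu=h_d(\rho_{V_p})$ be the measure of the pair $(A,\beta)$. By
(\ref{two-data}) and the spectral theorem,
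\[
\cM=\cM_-+\cM_+,\qquad\cM_-(\mu)=\beta(A-\mu)^{-1}\beta^*,
\]
where $\cM_+$ is self-adjoint and continuous in $(p,\mu)$ for $\mu\le0$. The
matrices $\left(\begin{smallmatrix}I&t\cM_+\\0&I\end{smallmatrix}\right)$,
$0\le t\le1$, lie in $\Sp$, fix $\binom I0$, and deform $\cM$ into $\cM_-$. By
(\ref{tildeW}), we are left with the path
\begin{equation}\label{theta}
\Theta_\nu(\mu)=(I+i\cM_-)(I-i\cM_-)^{-1}
=I+2i\beta(A-i\beta^*\beta-\mu)^{-1}\beta^*.
\end{equation}

By observability, $A-i\beta^*\beta$ has no real eigenvalue. The last expression
is therefore continuous in $(\nu,\mu)$, including at the eigenvalues, and it
tends to $I$ as $\mu\to\pm\infty$. It has $-1$ as an eigenvalue only at the
atoms of $\nu$, so we may let $\mu$ run over all of $[-\infty,\infty]$. We
obtain a map $\Theta:\cR_N^-\to\Omega U(n)$. Since $h_d$ is homotopic to
$h_{d_0}$,
\begin{equation}\label{mas-theta}
\mas(V)=[\Theta\circ h_{d_0}\circ\rho_V].
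\end{equation}

{\it Proof of (i).} The argument is in the spirit of the linear loops of Atiyah
and Bott \cite{AB}. Given a map $P\to\cR_N^-$, let $E$ be the pullback of
$\mathcal E$. Then $A$ is an endomorphism of $E$, and $\beta$ is a bundle map
$E\to\C^n$. Choose an isometric embedding $\jmath:E\to P\times\C^l$.

The pairs $\big(A,\binom{\beta\cos t}{\jmath\sin t}\big)$, $0\le t\le\pi/2$,
are observable. At $t=0$, formula (\ref{theta}) gives $\Theta\oplus I_l$. At
$t=\pi/2$ the second entry of the pair is injective, so we can go on to deform
$A$ to $0$. We arrive at the direct sum of $I_n$ and the loop
\[
\mu\mapsto I_l-\jmath\jmath^*+\frac{\mu-i}{\mu+i}\,\jmath\jmath^*.
\]
This is the loop that corresponds to $[E]$ under Bott periodicity. Together
with (\ref{mas-theta}), this proves (i). It also shows that $\Theta$ takes
values in $\Omega_NU(n)$.

{\it Proof of (ii).} By Theorem \ref{main-theorem} and (\ref{mas-theta}), it
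suffices to show that $\Theta:\cR_N^-\to\Omega_NU(n)$ is $(2N+1)$-connected.
Both spaces are simply connected. By Lemma \ref{model-lemma}, $\cR_N^-$ has the
homotopy type of a finite complex. The previous step therefore shows that the
Chern classes of $\mathcal E$ lie in the image of $\Theta^*$. By Lemma
\ref{cohomology-lemma}, $\Theta^*$ is onto.

By Bott's theorem \cite{Bott58}, the integral cohomology of
$\Omega_NU(n)\simeq\Omega SU(n)$ is free, with Poincar\'e series
$\prod_{j=1}^{n-1}(1-z^{2j})^{-1}$. Its rank in degree $2j$ is thus the number
of partitions of $j$ into parts less than $n$. By Lemma \ref{cohomology-lemma},
the rank of $H^{2j}(\cR_N^-)$ is the number of such partitions with at most $N$
parts. These numbers agree for $j\le N$, and both spaces have no cohomology in
odd degrees. So $\Theta$ induces an isomorphism on cohomology, and hence on
homology, in degrees at most $2N+1$. The relative Hurewicz theorem completes
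the proof.\hfill$\square$

\section{Applications}\label{applications-section}

We first record what the theorems say about individual systems. The space
$\cQ_{n,N}$ is connected and $\pi_1(\Lambda(n))=\Z$. Hence two perturbations
can be joined, with no eigenvalue meeting $\lambda_1$ or $\lambda_2$, if and
only if they have the same count $N$ and their relative Maslov loops have the
same degree. Likewise, each $\mathcal W_N$ is path connected. It is weakly
contractible exactly when $n=1$ or $N=0$. The two applications below concern
families.

\subsection{Counting Channels}

How many coupled equations are needed to produce a given bundle of
eigenfunctions? Let $E$ be a complex bundle over $S^{2j}$, $j\ge1$, with
$c_j(E)\ne0$. On this sphere, Newton's identities give
\[
t_1^j+\dots+t_N^j=(-1)^{j-1}j\,c_j(E)\ne0.
\]
By Theorem \ref{bundle-theorem}(ii), $E$ is not a spectral bundle if $n\le j$.
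By Theorem \ref{bundle-theorem}(i), it is one if $n\ge j+1$. So the least
possible $n$ is exactly $j+1$, whatever the rank of $E$, the background system,
or the gap.

For example, a non-zero first Chern number over $S^2$ requires exactly two
channels. The rank two bundle over $S^4$ with $c_2=1$ requires exactly three,
even though two channels already allow double eigenvalues.

\subsection{Forced Zero Modes}\label{zero-modes-section}

Let $H=-d^2/dx^2+I_n$ on $\R$. For a line $L\subset\F^n$ with orthogonal
projection $P_L$, set
\[
W_L=-2\chi_{[-1,1]}P_L.
\]
In the channel $L$, the solution at $\lambda=0$ that decays at $-\infty$ is a
multiple of $\cos(x+1-\pi/4)$ on $[-1,1]$. It has no zero for $x\le1$. Its
logarithmic derivative at $x=1$ is $-\tan(2-\pi/4)<-1$, so it has exactly one
zero in $(1,\infty)$ and does not decay. Thus $W_L\in\mathcal W_1$, and
$L\mapsto W_L$ realizes the equivalence $\F P^{n-1}\simeq\mathcal W_1$ of
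Theorem \ref{schrodinger-theorem}.

Now let $f:S^k\to\F P^{n-1}$ be continuous. The family $W_{f(p)}$ extends over
$\D^{k+1}$, through compactly supported potentials for which $0$ is never an
eigenvalue, if and only if $f$ is null-homotopic.

For $\F=\R$ and $n=2$, rotate $L$ through the angle $2\pi$. The eigenfunction
returns to itself, so the spectral bundle is trivial. Nevertheless, every
extension of this loop to a disk contains an operator with a zero mode. Once a
third channel is added, the zero mode can be avoided.

For $\F=\C$ and $n=2$, the Hopf invariant of $f:S^3\to\C P^1$ is an integer
obstruction, although every complex line bundle over $S^3$ is trivial. The same
invariant appears in every spectral gap. By Theorem \ref{main-theorem} with
$n=2$ and $N=1$, there are infinitely many classes of families over $S^3$ with
a given class of relative Maslov loops. On the other hand,
$[S^3,\Omega_1U(2)]=\pi_4(S^3)=\Z_2$. So the bound $\dim P\le2N$ in Theorem
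\ref{oscillation-theorem}(ii) cannot be raised in general.

\end{document}
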